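# Negative modes and broken symmetry for Euclidean wormholes in $AdS_5\times S^5/\mathbb Z_k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Euclidean axion wormholes have been found to be perturbatively stable in models with one axion and at most one saxion. We show that this fails in $AdS_5\times S^5/\mathbb Z_k$ once all moduli fluctuate. Every smooth spherical wormhole there has at least five negative modes at fixed axion charges, and their number grows as the fourth power of the neck radius. These modes do not perturb the stress tensor, so they are insensitive to the treatment of the conformal factor. They are caused by the curvature of moduli space, for which we find a sharp threshold. The flat-space wormholes of the universal hypermultiplet have four such modes. At infinitely many critical sizes the $AdS_5$ wormholes branch into exact solutions that break the spherical symmetry of their boundary conditions.

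## 1. Axion wormholes and their stability

Axion flux can hold open the neck of a Euclidean wormhole [1]. In string compactifications the axions come with saxions $s^i$. The action appropriate to fixed axion charges is then, in $D=d+1\ge4$ dimensions,

$$S=\int\!\sqrt g\,\Big(-R+\Lambda+\tfrac12A_{ij}(s)\,\partial s^i\!\cdot\partial s^j+\tfrac12B^{ab}(s)\,F_a\!\cdot F_b\Big).\tag{1}$$

The $F_a$ are closed $d$-forms, $A$ and $B$ are positive matrices, and $\Lambda=-d(d-1)/\ell^2$, with $\ell=\infty$ allowed. On shell $\star F_a=B_{ab}\,d\chi^b$. The scalars $\phi=(s,\chi)$ then see the indefinite metric $G=A-B$, which we write as $\langle\cdot,\cdot\rangle$.

On a spherical wormhole $ds^2=dr^2+a^2d\Omega_d^2$ the scalars follow a timelike geodesic of $G$ [2,3]. If $t$ is its proper length,

$$a'^2=1+\frac{a^2}{\ell^2}-\frac{C}{a^{2d-2}},\qquad t'=\frac{p\sqrt C}{a^d},\qquad p=\sqrt{2d(d-1)}.\tag{2}$$

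Primes denote $d/dr$ and dots $d/dt$. The tangent $v=(\dot s,\dot\chi)$ has $\langle v,v\rangle=-1$, and the constants $q_a=B_{ab}\dot\chi^b$ are proportional to the charges. Let $a_0$ be the neck radius and $\rho=a_0^2/\ell^2$. Then $t$ runs over $(-T/2,T/2)$, where

$$T=2p\int_1^\infty\frac{dy}{y^d}\Big(\frac{1+\rho y^2}{1+\rho}-y^{2-2d}\Big)^{-1/2}.\tag{3}$$

Hence $dT/d\rho<0$ and $T\le\pi p/(d-1)<2\pi$. We call the wormhole smooth if the geodesic stays in the domain of the fields on the closed interval.

Hertog, Truijen and Van Riet reported infinitely many negative modes of such saddles [4]. Van Riet interpreted them as fragmentation [5], with the smooth wormholes of $AdS_5\times S^5/\mathbb Z_k$ [6] as the working example. The calculation was later revised. No negative modes were found in four flat dimensions, either for one axion [7] or for an axion-saxion pair [8–10], and none were found in $AdS_3$ [11]. Homogeneous fluctuations of several pairs were studied in [12]. Recent work therefore takes perturbative stability as established and seeks a non-perturbative fragmentation into charged defects [13].

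These analyses omit inhomogeneous fluctuations that leave the axion-saxion truncation, and the dipole is set aside as pure gauge [10]. We show that both matter. In the moduli space used in [5,6], every smooth spherical wormhole has multiple negative modes, a possibility already raised in [6]. Sections 2 and 3 develop a general counting method, section 4 applies it, and section 5 constructs the non-spherical solutions. All results concern the two-derivative action (1).

## 2. Negative modes that do not backreact

We first freeze the metric. The upshot of this section is that every inhomogeneous negative mode of the matter action can be traded for one that does not source gravity.

Write $P_a$ and $J_a$ for the radial and tangential flux densities of $F_a$. Up to the factor $p\sqrt C$, the matter action is

$$\frac12\int\! dt\int_{S^d}\Big[A(\dot s,\dot s)+\omega A(\nabla s,\nabla s)+B^{-1}(P,P)+\omega^{-1}B^{-1}(J,J)\Big],\qquad \omega=\frac{a^{2d-2}}{p^2C}.$$

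Closure of $F_a$ means $\dot P+\nabla\!\cdot J=0$. The background has $P=q$ and $J=0$.

Let $Y$ be a normalised spherical harmonic with eigenvalue $\lambda=j(j+d-1)$, $j\ge1$, and put

$$\delta s=\sigma Y,\qquad \delta P=\pi Y,\qquad \delta J=\dot\pi\,\nabla Y/\lambda.$$

This preserves closure and all charges. Divergence-free parts of $\delta J$ decouple and raise the action, so we drop them. With $W=\lambda\omega$, the second variation is

$$Q(\sigma,\pi)=\int\Big\{\delta^2\big[\tfrac12A(\dot s,\dot s)+\tfrac12B^{-1}(P,P)\big]+W|\sigma|^2+\frac{|\dot\pi|^2}{W}\Big\}dt,\tag{4}$$

where $|\cdot|$ is computed with $A$, $B$ or $B^{-1}$. By the number of negative modes, or index, we mean the largest dimension of a subspace on which a form is negative definite.

Let $\mathcal H$ be the space of fields with $\int(|\dot f|^2+W|f|^2)\,dt<\infty$. They vanish at both ends, since $W$ is not integrable there. We take $\sigma\in\mathcal H$ and $\pi,\ \dot\pi/\sqrt W\in L^2$.

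Compactly supported perturbations are dense in this space. For $\sigma$ this is standard. For $\pi$, use the coordinate $y=\int W dt\in\mathbb R$. Then $d\pi/dy$ is square integrable, so $\pi=o(|y|^{1/2})$, and a cut-off on $R\le|y|\le2R$ changes the norm by $o(1)$. The index of $Q$ is therefore attained on compactly supported perturbations, and no stronger fall-off condition can lower it.

To relate $Q$ to the geometry of moduli space, choose any axion displacement $\alpha\in\mathcal H$ and define

$$\xi=(\sigma,\alpha),\qquad \nu=B^{-1}\big(\pi-(\partial_\sigma B)\dot\chi\big)-\dot\alpha.\tag{5}$$

Insert into (4) the identity

$$\tfrac12B^{-1}(P,P)=\tfrac12|P-B\dot\chi|^2+P\cdot\dot\chi-\tfrac12B(\dot\chi,\dot\chi).$$

After dropping the total derivative of $2\pi\cdot\alpha$, one finds

$$Q=H(\xi)+\int\Big(|\nu|^2+W\big|\alpha-B^{-1}\dot\pi/W\big|^2\Big)dt.\tag{6}$$

Here $H$ is the usual Hessian of the sigma model,

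$$H(\xi)=\int\big(\langle D_t\xi,D_t\xi\rangle+W\langle\xi,\xi\rangle-\langle\mathsf M\xi,\xi\rangle\big)dt,\tag{7}$$

and $\mathsf M\xi=\mathrm{Riem}_G(\xi,v)v$ is the Jacobi operator. If $\mu$ points purely along the axions, the coordinate form of the same Hessian gives

$$H(\xi,\mu)=-\int\big[B(\dot\alpha,\dot\mu)+(\partial_\sigma B)(\dot\chi,\dot\mu)+WB(\alpha,\mu)\big]dt.\tag{8}$$

In particular $-H$ is coercive on axionic fields.

The trace-reversed stress tensor is proportional to $A_{ij}\partial_\mu s^i\partial_\nu s^j-B^{ab}(\star F_a)_\mu(\star F_b)_\nu$. Suppose that $\dot\pi=WB\alpha$. Then the variation of its mixed components is proportional to $\langle v,\xi\rangle$, and that of its $tt$ component to $\frac{d}{dt}\langle v,\xi\rangle-q\cdot\nu$. The angular components do not vary. We call a perturbation *stress-free* if

$$\dot\pi=WB\alpha,\qquad\langle v,\xi\rangle=0,\qquad q\cdot\nu=0.\tag{9}$$

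A stress-free perturbation solves all linearised Einstein equations, including the constraints, with $\delta g=0$. It does not mix with any metric fluctuation in the Hessian of (1). If it has $Q<0$, it remains a negative mode whether one solves the constraints or rotates the conformal factor. It is not pure gauge, even for $j=1$, because the only infinitesimal diffeomorphisms with $\delta g=0$ are rotations, which preserve the background.

Let $N\subset v^\perp$ be the space of axion directions with $q\cdot\mu=0$, and set

$$\mathcal K=\{\xi\in\mathcal H:\ \xi\perp v,\quad H(\xi,\mu)=0\ \text{ for all $N$-valued }\mu\in\mathcal H\}.$$

> **(A)** *For every smooth spherical wormhole of (1) and every $j\ge1$, the index of $Q$, the index of $Q$ on stress-free perturbations, and the index of $H$ on $\mathcal K$ are equal.*

Put $V=|\dot\chi|^2=1+|\dot s|^2$. Given $(\sigma,\pi)$, choose $\alpha=A(\dot s,\sigma)\dot\chi/V+\mu$ with $\mu$ valued in $N$. Then $\xi\perp v$, and by the Lax–Milgram lemma there is a unique $\mu$ for which $\xi\in\mathcal K$. This map is linear, and (6) gives $Q\ge H(\xi)$. So the first index is at most the third. Since the second is at most the first, it remains to construct stress-free negative modes from negative directions in $\mathcal K$.

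Consider the Hilbert space of pairs $x=(\xi,\nu)$, with $\xi\in\mathcal H$ orthogonal to $v$ and $\nu\in L^2$ valued in $N$. Define

$$\mathcal B(x,x')=H(\xi,\xi')+\int B(\nu,\nu')\,dt.$$

A pair determines $\pi$ through (5). It is a stress-free perturbation, with $Q=\mathcal B(x,x)$, precisely when $\dot\pi=WB\alpha$. By (8), the weak form of this equation is $H(\xi,\mu)=\int B(\nu,\dot\mu)\,dt$ for all axionic $\mu\in\mathcal H$.

Since $v$ is parallel and $\mathsf Mv=0$, the form $H$ does not mix $v$ with $v^\perp$. The weak equation therefore reads

$$\mathcal B(x,z_\mu)=0,\qquad z_\mu=(\mu-mv,\,-\Pi\dot\mu),\qquad m=q\cdot\mu,\tag{10}$$

where $\Pi$ is the $B$-orthogonal projection onto $N$. We have

$$H(\mu)=-\int(|\dot\mu|^2+W|\mu|^2)\,dt,\qquad H(mv)=-\int(\dot m^2+Wm^2)\,dt.$$

Using $|\dot\mu|^2=|\Pi\dot\mu|^2+\dot m^2/V$, and the same decomposition of $|\mu|^2$, we obtain

$$\mathcal B(z_\mu,z_\mu)=\int\Big[\frac{|\dot s|^2}{V}\big(\dot m^2+Wm^2\big)-W|\Pi\mu|^2\Big]dt.\tag{11}$$

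Thus the $z_\mu$ split into two $\mathcal B$-orthogonal families. The family $Z_-$ has $\mu$ valued in $N$, and the family $Z_+$ has $\mu=m\dot\chi/V$.

We claim that $\mathcal B$ is coercive on $Z_+$. Its elements are $z=\big(mE,\,-m\,\Pi\frac{d}{dt}(\dot\chi/V)\big)$, where $E=\dot\chi/V-v$ has components of order $|\dot s|$. Hence

$$\|z\|^2\le\text{const}\int\big[|\dot s|^2(\dot m^2+Wm^2)+m^2\big]dt.$$

If $\dot s\equiv0$, then $Z_+=0$. Otherwise the zeros of $\dot s$ are simple, because at fixed $q$ the saxions obey an autonomous second-order equation. Near a zero $t_0$, Hardy's inequality bounds $\int m^2$ by a multiple of $\int(t-t_0)^2(\dot m^2+m^2)$. Since $W$ is bounded below, (11) controls $\|z\|^2$, as claimed.

Now take $\xi\in\mathcal K$. The pair $(\xi,0)$ is $\mathcal B$-orthogonal to $Z_-$. Subtract from it its $\mathcal B$-orthogonal projection $z$ onto the closure of $Z_+$. The result satisfies (10) for all $\mu$, depends linearly on $\xi$, and has

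$$Q=H(\xi)-\mathcal B(z,z)\le H(\xi).$$

This proves (A).

## 3. Dipoles and the curvature of moduli space

Suppose that $v^\perp$ has a parallel orthonormal frame in which $\mathsf M$ is constant and diagonal. By (7), each frame vector with eigenvalue $\kappa$ contributes the operator

$$L_\kappa=-\frac{d^2}{dt^2}+W-\kappa,$$

with a plus sign if the vector is spacelike and a minus sign if it is timelike. From (2) one computes, for any exponent $\gamma$,

$$\frac{L_\kappa a^{-\gamma}}{a^{-\gamma}}=\omega\Big[\lambda+\gamma(d-1-\gamma)+\gamma(d-\gamma)\frac{a^2}{\ell^2}\Big]+\frac{\gamma^2}{p^2}-\kappa.\tag{12}$$

For the dipole, $\lambda=d$, the bracket vanishes identically when $\gamma=d$. The positive function $a^{-d}\in\mathcal H$ is therefore the exact ground state:

$$L_\kappa a^{-d}=(\kappa_c-\kappa)\,a^{-d},\qquad\kappa_c=\frac{D-1}{2(D-2)}.\tag{13}$$

As $W$ increases with $j$, we have $L_{\kappa_c}\ge0$ for all $j\ge1$. Consequently $L_\kappa$ is coercive on $\mathcal H$ whenever $\kappa<\kappa_c$.

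> **(B)** *Assume in addition that all timelike eigenvalues of $\mathsf M$ on $v^\perp$ lie below $\kappa_c$. Then the index of $Q$ is the total number of negative eigenvalues of the operators $L_\kappa$, with $\kappa$ running over the spacelike eigenvalues. In particular, the matter action has inhomogeneous negative modes if and only if a spacelike eigenvalue exceeds $\kappa_c$.*

To prove this, split $\xi=f+\tau$ into its spacelike and timelike parts. Then $H(\xi)=H(f)+H(\tau)$, and $-H$ is coercive on the timelike part. The space $N$ is negative definite and has the same dimension as the timelike part of $v^\perp$, so it projects isomorphically onto that part.

For each $f$, Lax–Milgram then gives a unique $\tau$ with $f+\tau\in\mathcal K$, and $H(f+\tau)\le H(f)$. Conversely, for $\xi\in\mathcal K$ choose the $N$-valued $\mu$ that cancels the timelike part of $\xi$. Then $H(\xi+\mu)=H(\xi)+H(\mu)\le H(\xi)$. These two linear maps show that $H$ has the same index on $\mathcal K$ as on the spacelike fields. Now (B) follows from (A) and (13).

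The threshold depends neither on the size of the wormhole nor on $\Lambda$. A direction with eigenvalue $\kappa>0$ has its first conjugate point at distance $\pi/\sqrt\kappa$, and $\pi/\sqrt{\kappa_c}$ is the $\rho\to\infty$ limit of (3). This is the length that underlies the imaginary distance bound in AdS [14,15]. The dipole turns negative exactly when a spacelike conjugate point occurs within that length.

## 4. The wormholes of $AdS_5\times S^5/\mathbb Z_k$

The moduli space of five-dimensional gauged supergravity is $SU(1,k)/U(k)$ [16]. Its Wick rotation is $SL(k+1,\mathbb R)/GL(k,\mathbb R)$ [6], with metric

$$G=\frac{dw^2}{w^2}+\frac{du\cdot du}{w}-\frac{(d\theta-u\cdot d\psi)^2}{w^2}-\frac{d\psi\cdot d\psi}{w},\qquad u,\psi\in\mathbb R^{k-1}.\tag{14}$$

The saxions are $(w,u)$ and the axions are $(\theta,\psi)$. In the variables of [6], $w=e^{2U}$, $u=\sqrt2\,\zeta$, $\psi=-\sqrt2\,\tilde\zeta$ and $\theta=a-\zeta\cdot\tilde\zeta$. For $k=2$ and $d=3$, the same metric describes the tree-level universal hypermultiplet, whose smooth wormholes were found in [17]. We keep $d$ general and take $k\ge2$.

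The metric (14) is the continuation of complex hyperbolic space with holomorphic sectional curvature $-1$. The complex structure becomes a parallel tensor $K$ with $K^2=1$ and $\langle KX,KX\rangle=-\langle X,X\rangle$. The standard curvature formula continues to

$$\mathsf M\xi=\tfrac14\big(\xi+3\langle\xi,Kv\rangle Kv\big),\qquad\xi\perp v.$$

Along every timelike geodesic, $Kv$ is thus a parallel spacelike eigenvector with $\kappa=1$. The other $2k-2$ normal directions have $\kappa=\frac14$. Since

$$\tfrac14<\kappa_c<1\qquad(D\ge4),$$

statement (B) applies. Only $L_1$ contributes, and it is always negative in the dipole sector.

The second eigenvalue of $L_1$ is at least $(2\pi/T)^2-1>0$, so each harmonic gives at most one negative mode. The lowest eigenvalue increases strictly with $\lambda$. Let $\lambda_*(\rho)$ be the value of $\lambda$ at which it vanishes.

> **(C)** *For every smooth spherical wormhole with moduli space (14), whatever its charges, the matter action has exactly one negative mode for each harmonic with $j\ge1$ and $j(j+d-1)<\lambda_*$, and no other inhomogeneous ones. All of them can be taken stress-free. With $\lambda_0=p(p-d+1)>d$,*
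>
> $$\lambda_0+p(p-d)\,\rho\ \le\ \lambda_*\ \le\ \lambda_0+\Big(\lambda_0-\frac{d-1}2\Big)\rho.\tag{15}$$

Only (15) remains to be shown. For the lower bound, put $\gamma=p$ and $\kappa=1$ in (12). The right-hand side becomes $\omega\,[\lambda-\lambda_0-p(p-d)a^2/\ell^2]$. Since $p>d$ and $a\ge a_0$, this is nowhere positive when $\lambda=\lambda_0+p(p-d)\rho$.

For the upper bound, use conformal time $d\eta=dr/a$ with $\eta=0$ at the neck. Put $n=(d-1)/2$ and $Z=Ca^{2-2d}$. Acting on $a^nf$, the quadratic form of $L_1$ is a positive multiple of that of

$$-\partial_\eta^2+\lambda+n^2+n(n+1)\frac{a^2}{\ell^2}-(p^2-n^2)Z.$$

Equation (2) gives $Z(0)=1+\rho$ and $|\partial_\eta Z|\ge4nZ\sqrt{1+\rho-Z}$. Integrating,

$$Z\le(1+\rho)\,\mathrm{sech}^2\big(2n\sqrt{1+\rho}\;\eta\big).$$

With this replacement the last term of the operator is a Pöschl–Teller well, of ground state energy $-(1+\rho)(p-n)^2$. The operator is therefore bounded below by $\lambda+n^2+n(n+1)\rho-(1+\rho)(p-n)^2$. This gives the upper bound and completes the proof of (C).

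In $AdS_5$ we have $p=\sqrt{24}$, and (15) implies

$$9.303+4.404\,\rho<\lambda_*<9.304+7.804\,\rho.$$

If $j_*$ is the largest integer with $j_*(j_*+3)<\lambda_*$, the number of these negative modes is

$$\tfrac1{12}(j_*+1)(j_*+2)^2(j_*+3)-1.$$

It equals five for $a_0\le0.29\,\ell$, is at least nineteen for $a_0\ge0.40\,\ell$, and is of order $(a_0/\ell)^4$ for large wormholes. For the universal hypermultiplet in flat space, $\lambda_*=12-4\sqrt3$ lies between $3$ and $8$, so there are exactly four.

The dipole can be displayed explicitly for the wormholes exhibited in [6,17]. They follow the geodesic

$$w=\sec^2(t/2),\qquad\psi^1=2\tan(t/2),\tag{16}$$

with all other fields zero, and are smooth because $T<2\pi$. The perturbations $\sigma=\delta u^1$ and $\pi=\delta P_\theta$ are odd under the symmetry $(u,\theta)\to-(u,\theta)$. They therefore decouple from the metric, and (4) becomes

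$$Q=\int\Big[\frac{\dot\sigma^2+W\sigma^2}{w}+w^2\Big(\pi^2+\frac{\dot\pi^2}{W}\Big)+2w\,\sigma\pi\Big]dt.$$

Take $j=1$ and $f=a^{-d}$, and let $b\in\mathcal H$ solve $L_{1/4}\,b=(1-\kappa_c)f\sin(t/2)$. Then

$$\sigma=w\big(f+b\sin\tfrac t2\big),\qquad \pi=\tfrac12\big(\dot f\sin t-f\cos t\big)+\dot b\cos\tfrac t2+\tfrac12b\sin\tfrac t2$$

gives

$$Q=-(1-\kappa_c)\int f^2\,dt-\int b\,L_{1/4}b\,dt<0.$$

This mode separates positive and negative $\theta$-flux into opposite hemispheres. By parity it can be cut off to compact support while remaining exactly decoupled from gravity. Both fields involved are set to zero in the axion-saxion truncation, so there is no conflict with [8–10].

## 5. Wormholes without spherical symmetry

As the wormhole grows, successive multipoles pass through zero. We now show that new solutions appear at these crossings. Set $d=4$ and $\ell=1$, and let $(g_\rho,\phi_\rho)$ be the wormholes built on (16). Let $f_\rho>0$ solve $L_1f_\rho=0$ at $\lambda=\lambda_*(\rho)$, and let $Y_j$ be the zonal harmonic. Put $e_\rho=f_\rho Y_j\,Kv$.

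> **(D)** *For every even $j\ge2$ there is a $\rho_j$ with $\lambda_*(\rho_j)=j(j+3)$ such that, for all small $\epsilon\ne0$, the full field equations have a smooth solution*
>
> $$g=g_{\rho(\epsilon)}+o(\epsilon),\qquad\phi=\phi_{\rho(\epsilon)}+\epsilon\,e_{\rho(\epsilon)}+o(\epsilon),\qquad\rho(\epsilon)\to\rho_j.$$
>
> *It has round conformal boundaries and constant boundary moduli, but it is not spherically symmetric.*

The proof adapts the Crandall–Rabinowitz argument [18] and uses the Bianchi gauge [19]. In the coordinate $a/a_0$, the number $\lambda_*$ is a simple isolated eigenvalue of a problem that depends analytically on $\rho>0$, so it is analytic in $\rho$. By (15), we can choose $\rho_j$ where $\lambda_*-j(j+3)$ changes sign.

**Gauge fixing.** Write $g=g_\rho+h$ and $\phi=\phi_\rho+\xi$. We require $(h,\xi)$ to be invariant under the stabiliser $O(4)\times\mathbb Z_2$ of an axis, and to lie in the weighted Hölder space $C^{4,1/2}_3$ of fields decaying as $a^{-3}$. Define

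$$\mathcal F(\rho;h,\xi)=\Big(\mathrm{Ric}_g+4g-\tfrac12\phi^*G+\delta_g^*\beta(h),\ -\mathrm{tr}_g\nabla d\phi\Big).$$

Here $\delta^*$ is the symmetrised gradient, and $\beta(h)=-\mathrm{div}\,h+\frac12d\,\mathrm{tr}\,h$ is computed with $g_\rho$. At a zero of $\mathcal F$ the Bianchi identity gives $(\nabla^*\nabla-\mathrm{Ric})\beta=0$. Since $\mathrm{Ric}<0$ for small $h$, the maximum principle forces $\beta=0$. Small zeros of $\mathcal F$ thus solve the field equations. The same argument applies to the linearisation $\mathcal F'_\rho$.

On a smooth asymptotically hyperbolic five-manifold, the scalar Laplacian and the shifted Lichnerowicz operator $\Delta_L+8$ are Fredholm from $C^{4,1/2}_\delta$ to $C^{2,1/2}_\delta$ for $0<\delta<4$ [20, Theorem C]. Their index is zero and their kernels are the $L^2$ kernels. By self-adjointness the index is also zero on invariant fields. Apart from these operators, $\mathcal F'_\rho$ contains only lower-order terms with coefficients of order $a^{-4}$, which are compact. So $\mathcal F'_\rho$ has Fredholm index zero.

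**The kernel.** Invariant fields expand in scalar-type harmonics built from zonal harmonics of even degree. The components of $\xi$ normal to $v$ decouple and are annihilated by $L_1$ or $L_{1/4}$. By section 4 and $T<2\pi$, the only such solution at $\rho_j$ is $e_{\rho_j}$. The remaining fields are $h$ and $\xi=\delta t\,v$. They solve the linearisation of $\mathrm{Ric}+4g=-\frac12dt^2$ and $\nabla^2t=0$, and we show that they vanish.

In a harmonic of degree at least two, a diffeomorphism $X=O(a^{-1})$ brings the metric to the form $(1+2\Phi Y)dr^2+a^2(1-2\Psi Y)d\Omega_4^2$. The traceless, Codazzi and Gauss equations are

$$\Phi=2\Psi,\qquad 6\,(a^2\Psi)'=-a^2t'\delta t,\qquad \frac{6(\lambda-4)}{a^2}\Psi=-t'^2\Big[\Big(\frac{\delta t}{t'}\Big)'-\Phi\Big].$$

Put $U=a^2\Psi$. Since $\delta t=O(a^{-3})$, the last equation gives $U\to0$ at both ends, and the second then gives $U=O(a^{-5})$. Eliminating $\delta t$,

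$$-(a^6U')'+(\lambda-4)a^4U-8Ca^{-2}U=0.$$

By (2), the operator on the left maps $a^{-4}$ to $\lambda+8a^2>0$. The maximum principle applied to $a^4U$ therefore gives $U=0$, and the perturbation is pure gauge.

In degree zero, a solution is a radial diffeomorphism plus a change of $\rho$ and a shift of $t$. The last two are excluded by $\delta t(\pm\infty)=0$ and $dT/d\rho\ne0$. Decay of $h$ then forces the diffeomorphism to decay.

In both cases the perturbation is generated by a decaying vector field $X$. The gauge condition becomes $(\nabla^*\nabla-\mathrm{Ric})X=0$, so $X=0$. The kernel of $\mathcal F'_{\rho_j}$ is thus spanned by $e_{\rho_j}$.

**The branch.** By construction,

$$\mathcal F'_\rho\,e_\rho=\big(j(j+3)-\lambda_*(\rho)\big)\,a^{-2}e_\rho.$$

The $Kv$ block of $\mathcal F'_{\rho_j}$ is self-adjoint, so $a^{-2}e_{\rho_j}$ is not in its range. The implicit function theorem then solves

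$$\epsilon^{-1}\mathcal F\big(\rho;\epsilon(e_\rho+y)\big)=\varepsilon\,a^{-2}e_\rho$$

near $(\epsilon,\rho)=(0,\rho_j)$, for a number $\varepsilon(\epsilon,\rho)$ and a field $y(\epsilon,\rho)$ in a fixed complement of the kernel. Both are continuous. At $\epsilon=0$ they are $y=0$ and $\varepsilon=j(j+3)-\lambda_*(\rho)$.

Since this function changes sign at $\rho_j$, for each small $\epsilon$ there is a $\rho(\epsilon)$ with $\varepsilon=0$, and $\rho(\epsilon)\to\rho_j$. The resulting zero of $\mathcal F$ is smooth by elliptic regularity. Its $d\phi$ has rank two somewhere, which is impossible for a spherical solution. This proves (D).

By (15), the quadrupole branch starts at a neck radius between $0.29\,\ell$ and $0.40\,\ell$.

## 6. Outlook

The wormholes of $AdS_5\times S^5/\mathbb Z_k$ do have multiple inhomogeneous negative modes, as conjectured in [5,6], although the mechanism differs from that of [4]. Smoothness requires a long geodesic, and on this moduli space such a geodesic passes a conjugate point in the direction $Kv$. Several questions remain open.

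- We have counted the inhomogeneous modes of the matter action. For the full action this is a lower bound, since metric and homogeneous fluctuations could add further negative modes.
- The negative modes do not deform the neck at first order, so they do not demonstrate the fragmentation pictured in [5]. We have not found the endpoint of the dipole instability, nor compared the actions of the spherical and non-spherical solutions.
- We used the coset metric (14). Kaluza–Klein or stringy corrections to its curvature would have to be included in a ten-dimensional analysis. In five dimensions the relevant comparison is between $\kappa=1$ and $\kappa_c=2/3$.
- Whether a saddle contributes also depends on the contour of the path integral [21], which we have not addressed.

## References

[1] S. B. Giddings, A. Strominger, Nucl. Phys. B 306 (1988) 890.

[2] P. Breitenlohner, D. Maison, G. W. Gibbons, Commun. Math. Phys. 120 (1988) 295.

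[3] N. Arkani-Hamed, J. Orgera, J. Polchinski, arXiv:0705.2768.

[4] T. Hertog, B. Truijen, T. Van Riet, arXiv:1811.12690.

[5] T. Van Riet, arXiv:2004.08956.

[6] T. Hertog, M. Trigiante, T. Van Riet, arXiv:1702.04622.

[7] G. J. Loges, G. Shiu, N. Sudhir, arXiv:2203.01956.

[8] C. Jonas, G. Lavrelashvili, J.-L. Lehners, arXiv:2312.08971.

[9] T. Hertog, S. Maenaut, B. Missoni, R. Tielemans, T. Van Riet, arXiv:2405.02072.

[10] D. Marolf, B. Missoni, arXiv:2505.21118.

[11] A. Loveridge, H.-Y. Sun, arXiv:2504.10868.

[12] S.-J. Rey, arXiv:2610.22429.

[13] P. Lin, G. Shiu, arXiv:2609.32063.

[14] J. Maldacena, A. Maloney, B. McPeak, arXiv:2605.05336.

[15] G. Di Ubaldo, L. V. Iliesiu, H. W. Lin, C. Yan, arXiv:2605.05305.

[16] R. Corrado, M. Günaydin, N. P. Warner, M. Zagermann, hep-th/0203057; J. Louis, H. Triendl, M. Zagermann, arXiv:1507.01623.

[17] E. Bergshoeff, A. Collinucci, U. Gran, D. Roest, S. Vandoren, hep-th/0412183.

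[18] M. G. Crandall, P. H. Rabinowitz, J. Funct. Anal. 8 (1971) 321.

[19] O. Biquard, *Métriques d'Einstein asymptotiquement symétriques*, Astérisque 265 (2000).

[20] J. M. Lee, *Fredholm operators and Einstein metrics on conformally compact manifolds*, Mem. Amer. Math. Soc. 183 (2006), no. 864.

[21] J. Held, M. Kaplan, D. Marolf, Z. Wang, arXiv:2601.02507.
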